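# A short proof of the tight rate for convex optimization with local label privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chua, Ghazi, Kumar, Manurangsi, Sun and Zhang determined the optimal excess risk of stochastic convex optimization under local label differential privacy. We give a short, self-contained proof of both of their bounds, for every privacy level and with explicit constants.

The main simplification is in the lower bound for fully interactive protocols, which previously rested on a general theory of information-constrained estimation. We draw the hidden parameter from $\{-1,0,1\}^d$ instead of $\{-1,1\}^d$. Interaction is then handled by the identity $(1+b)(1-b)=1-b^2$, and one application of Cauchy–Schwarz finishes the proof.

## 1. The theorem

Let $\mathcal W$ be a closed convex subset of a Euclidean space, with diameter at most $R$. Let $\ell(w;x,y)$ be convex and $L$-Lipschitz in $w$. Each of $n$ users holds an independent sample $(X_i,Y_i)$ from an unknown distribution $P$ on $\mathcal X\times[K]$, where $K\ge2$. The features $X_i$ are public and the labels $Y_i$ are private. Write $F(w)=\mathbb E_P\,\ell(w;X,Y)$. The *excess risk* of an output $\hat w\in\mathcal W$ is $\mathbb E F(\hat w)-\min_{\mathcal W}F$.

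In a *fully interactive protocol*, an analyzer queries the users adaptively, possibly many times each, and then outputs $\hat w$. Each user answers using her own label, the public information and her own independent coins. The transcript $T$ records all queries, answers and public coins.

The protocol is *$\varepsilon$-private* if changing one label changes the probability of each transcript by a factor of at most $e^\varepsilon$. It is *non-interactive* if each user sends a single message, independently of the others. As in [5], we write transcripts as discrete objects. Section 4 covers continuous messages.

Throughout, $\varepsilon>0$ and
$$\beta=\frac{e^\varepsilon}{(e^\varepsilon-1)^2}.$$

**Theorem** (Theorems 1 and 2 of [5], with explicit constants).

**(a)** *For every $n$, $\mathcal W$ and $\ell$, there is a non-interactive $\varepsilon$-private protocol whose excess risk, for every $P$, is at most*
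$$RL\sqrt{\frac{2+4K\beta}{n}}.$$

**(b)** *Let $0<\alpha\le1$ and $n\ge\alpha K^2\beta$. There is a linear loss on a Euclidean ball such that every fully interactive $\varepsilon$-private protocol has, for some $P$, excess risk at least*
$$\frac{\sqrt\alpha}{90}\,RL\sqrt{\frac{\max\{1,K\beta\}}{n}}.$$

So for $n=\Omega(K^2\beta)$, the optimal excess risk is of order $RL/\sqrt n$ times

- $\sqrt K/\varepsilon$ if $\varepsilon\le1$,
- $\sqrt{K/e^\varepsilon}$ if $1\le\varepsilon\le\ln K$,
- $1$ if $\varepsilon\ge\ln K$.

### Previous proofs

Ghazi et al. [8] gave an $\varepsilon$-private algorithm whose excess risk is linear in $K$. Chua et al. [5] proved (a) by running stochastic gradient descent on debiased random subsets of labels. Their randomizer coincides with the optimized unary encoding of Wang, Blocki, Li and Jha [11].

For (b), Chua et al. reduce from distribution estimation and import two results. One is the non-private lower bound for convex optimization. The other is the estimation lower bound of Acharya, Canonne, Sun and Tyagi [1], together with the form of its hard instances. This second result contains the difficulty. It rests on a general information contraction theorem, an Assouad-type lemma, and an extension from sequential to full interaction.

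The shortest alternative we know is due to Barnes, Chen and Özgür [3], and it is also the route taken in recent work [10]. They express Fisher information through conditional scores, bound it separately for small and large $\varepsilon$, and extend the bounds to fully interactive protocols. They then apply the multivariate van Trees inequality [9]. The result is a bound on squared estimation error, which must still be converted into a bound on excess risk.

Duchi and Rogers [7] treat full interaction through communication complexity. Their method requires independent coordinates, which a one-hot label does not have.

### What is new

The contribution is the proof, which uses no outside results.

- **Lower bound.** Our argument works directly with the optimization problem. It needs no reduction, chain rule, contraction theorem, van Trees inequality or calculus. One computation covers all $\varepsilon$ and also gives the non-private term. The new step is the three-point inequality (4), combined with a ternary prior.
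- **Upper bound.** The algorithm is that of [5], and the gain here is smaller. We encode the report so that its noise coordinates have mean zero and variance one. This removes the case analysis for privacy, the debiasing and the bias–variance decomposition.

The other ingredients are classical, and we prove them where they are used. They are the gradient descent estimate [4], paired perturbations of the uniform distribution [6, 12], the product form of transcript probabilities [2], and coordinatewise comparison in the style of Assouad and Le Cam [13].

## 2. The upper bound

Put $u=e^{\varepsilon/2}$, $v=e^{-\varepsilon/2}$ and $\Delta=u-v$. Then $uv=1$ and $\Delta^{-2}=\beta$.

A user with label $y$ reports a vector $S\in\{u,-v\}^K$ with independent coordinates. The coordinate $S_y$ is uniform. Every other coordinate takes each value $s\in\{u,-v\}$ with probability $\frac1{(u+v)|s|}$. For any report $(s_1,\dots,s_K)$,
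$$\frac{\Pr[S=(s_1,\dots,s_K)\mid y]}{\Pr[S=(s_1,\dots,s_K)\mid y']}=\frac{|s_y|}{|s_{y'}|}\le e^\varepsilon,$$
so the protocol is $\varepsilon$-private.

For $k\ne y$ we have $\mathbb ES_k=0$ and $\mathbb ES_k^2=1$. Also $\mathbb ES_y=\Delta/2$ and $\mathbb ES_y^2=1+\Delta^2/2$. By independence, $\mathbb ES_jS_k=0$ whenever $j\neq k$. Hence, for any fixed vectors $g_1,\dots,g_K$ of norm at most $L$,
$$G=\frac2\Delta\sum_kS_kg_k\quad\text{satisfies}\quad \mathbb EG=g_y,\qquad\mathbb E\|G\|^2\le V^2:=(2+4K\beta)L^2.\tag{1}$$

After collecting the reports, the analyzer runs projected gradient descent from any $w_1\in\mathcal W$, with step size $\eta=R/(V\sqrt n)$. At step $i$, it takes $g_k$ to be a subgradient of $\ell(\cdot\,;X_i,k)$ at $w_i$ of norm at most $L$. It forms $G_i$ from user $i$'s report as in (1), and lets $w_{i+1}$ be the projection of $w_i-\eta G_i$ onto $\mathcal W$. The output is $\hat w=\frac1n\sum_{i=1}^nw_i$.

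Let $w^*$ minimize $F$. Projection does not increase the distance to $w^*$, so
$$2\eta\langle G_i,w_i-w^*\rangle\le\|w_i-w^*\|^2-\|w_{i+1}-w^*\|^2+\eta^2\|G_i\|^2.$$
The point $w_i$ is independent of user $i$'s sample and coins. By (1) and convexity, the left side therefore has expectation at least $2\eta\,(\mathbb EF(w_i)-F(w^*))$. Summing over $i$ and using the convexity of $F$ gives
$$\mathbb EF(\hat w)-F(w^*)\le\frac{R^2}{2\eta n}+\frac{\eta V^2}2=\frac{RV}{\sqrt n}.$$
This proves (a). ∎

## 3. The lower bound

We prove the following statement, which holds for every $n\geq 1$.

**Proposition.** *Let $1\le d\le K/2$ be an integer, and let $\sigma=\sqrt{1+2d\beta}$. There is a linear loss on a ball in $\mathbb R^d$ such that every fully interactive $\varepsilon$-private protocol has, for some $P$, excess risk at least*
$$\frac{RL}{72}\min\Big\{\frac\sigma{\sqrt n},\ \frac6{\sqrt d}\Big\}.$$

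**Proof.** By scaling, take $R=2$ and $L=1$. Let $\mathcal W$ be the unit ball of $\mathbb R^d$, and give all users the same fixed feature. Identify $2d$ of the labels with the vectors $\pm e_1,\dots,\pm e_d$, and set $\ell(w;x,y)=-\langle w,y\rangle$. Any other labels have zero loss and never occur.

Let $\delta=\min\{\frac12,\frac\sigma{12}\sqrt{d/n}\}$. For $z\in\{-1,0,1\}^d$, define the label distribution
$$P_z(y)=\frac{1+\delta\langle z,y\rangle}{2d}.$$
Its mean is $\delta z/d$, so a point $w$ has excess risk $\frac\delta d(\|z\|-\langle z,w\rangle)$.

Draw $Z$ uniformly from $\{-1,0,1\}^d$ and run the protocol on samples from $P_Z$. We will show that $\mathbb E\langle Z,\hat w\rangle$ is small.

**Step 1: the likelihood is a product of affine functions.** The event $T=t$ says that each party, when shown the earlier messages of $t$, sends the messages that $t$ attributes to it. For fixed labels, these are conditions on independent coins. Therefore
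$$\Pr[T=t\mid y_1,\dots,y_n]=c_t\prod_{i=1}^nq_{ti}(y_i).$$
For the same reason, given $T$, the analyzer's coins are independent of $Z$ and the labels. Since the loss is linear, we may replace $\hat w$ by its conditional mean given $T$. So assume $\hat w=\hat w(T)$.

Discard the transcripts that never occur. By privacy, all remaining factors are positive. Adjust $c_t$ so that each $q_{ti}$ is a probability distribution on the $2d$ labels. Changing only the $i$th label shows that $q_{ti}(y)\le e^\varepsilon q_{ti}(y')$ for all $y,y'$.

Let $a_{ti}=\sum_yq_{ti}(y)\,y\in\mathbb R^d$. Averaging over the independent labels gives
$$p(z,t):=\Pr[Z=z,\,T=t]=C_t\prod_{i=1}^n\big(1+\delta\langle z,a_{ti}\rangle\big),\tag{2}$$
where $C_t=3^{-d}(2d)^{-n}c_t$. Since $\|a_{ti}\|_1\le1$, every factor in the product is at least $\frac12$.

**Step 2: privacy makes each $a_{ti}$ short.** Write $q=q_{ti}$ and $M=\max_yq(y)$. Every value of $q$ is at least $e^{-\varepsilon}M$, so $M\,(1+(2d-1)e^{-\varepsilon})\le1$.

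The $j$th coordinate of $a_{ti}$ is $a_{tij}=q(e_j)-q(-e_j)$. Its absolute value is at most $1-e^{-\varepsilon}$ times the larger of these two probabilities. Since $\sum_yq(y)^2\le M$,
$$\|a_{ti}\|^2\le(1-e^{-\varepsilon})^2M\le\Big(\frac1{1-e^{-\varepsilon}}+2d\beta\Big)^{-1}\le\frac1{\sigma^2}.\tag{3}$$

**Step 3: compare three points on a line.** For a triple $(j,z,t)$ with $z_j=0$, write
$$p_0=p(z,t),\qquad p_\pm=p(z\pm e_j,t).$$
By (2), we have $p_\pm=p_0\prod_i(1\pm b_i)$, where
$$b_i=\frac{\delta a_{tij}}{1+\delta\langle z,a_{ti}\rangle},\qquad|b_i|\le2\delta|a_{tij}|\le1.$$
Multiplying the expressions for $p_+$ and $p_-$ cancels the first-order terms:
$$\sqrt{p_+p_-}=p_0\prod_i\sqrt{1-b_i^2}\ \ge\ p_0\prod_i(1-b_i^2)\ \ge\ p_0\Big(1-4\delta^2\sum_ia_{tij}^2\Big).\tag{4}$$

Let $\sum'$ denote the sum over all such triples. Each $Z_j$ is uniform on $\{-1,0,1\}$, so $\sum'p_+=\sum'p_-=\sum'p_0=d/3$. By (4) and then (3),
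$$\begin{aligned}
{\sum}'\big(\sqrt{p_+}-\sqrt{p_-}\big)^2&=2{\sum}'\big(p_0-\sqrt{p_+p_-}\big)\\
&\le8\delta^2\sum_{z,t}p(z,t)\sum_i\|a_{ti}\|^2\ \le\ \frac{8\delta^2n}{\sigma^2}.
\end{aligned}\tag{5}$$
In the first inequality we also dropped the restriction $z_j=0$, which only adds nonnegative terms.

**Step 4: apply Cauchy–Schwarz.** We have
$${\sum}'\hat w_j(t)^2\big(\sqrt{p_+}+\sqrt{p_-}\big)^2\le2{\sum}'\hat w_j(t)^2(p_++p_-)\le2\,\mathbb E\|\hat w\|^2\le2.$$
Factor $p_+-p_-=(\sqrt{p_+}+\sqrt{p_-})(\sqrt{p_+}-\sqrt{p_-})$. Then Cauchy–Schwarz, (5) and the choice of $\delta$ give
$$\mathbb E\langle Z,\hat w\rangle={\sum}'\hat w_j(t)\,(p_+-p_-)\le\frac{4\delta\sqrt n}\sigma\le\frac{\sqrt d}3.$$
On the other hand, $\mathbb E\|Z\|\ge\mathbb E\|Z\|^2/\sqrt d=\frac23\sqrt d$. The excess risk, averaged over $Z$, is therefore at least
$$\frac\delta d\cdot\frac{\sqrt d}3=\frac1{36}\min\Big\{\frac\sigma{\sqrt n},\ \frac6{\sqrt d}\Big\}.$$
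Some $P_z$ has excess risk at least this average. Since $RL=2$, the proposition follows. ∎

**Proof of (b).** If $K\beta\le1$, take $d=1$. The proposition gives at least $RL/(72\sqrt n)$.

Otherwise take $d=\lfloor K/2\rfloor$. Then $2d\ge2K/3$, so $\sigma^2\ge\frac23K\beta$. The hypothesis on $n$ gives $1/d\ge1/K\ge\alpha K\beta/n$. Both terms in the minimum are thus at least $\sqrt{2\alpha K\beta/(3n)}$. Since $72\sqrt{3/2}<90$, this proves (b). ∎

## 4. Remarks

**Why three values?** Inequality (4) holds separately for each transcript, so the order and number of rounds play no role. It compares the neighbors $z\pm e_j$ using the probability of their midpoint $z$.

With the usual prior on $\{-1,1\}^d$, the midpoints lie outside the support, and their law depends on $j$. The terms $a_{tij}^2$ are then averaged under $d$ different measures and cannot be added directly. With the ternary prior, the midpoints are themselves in the support. All the terms are averaged under one measure, and their sum is at most the squared norm that privacy controls in (3).

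**Continuous messages.** For standard Borel message spaces, only the notation changes. Let $\nu$ be the law of the transcript when each answer is drawn from the average, over labels, of the speaker's conditional answer distributions given the history. Each true answer distribution has a density with respect to this average.

The $\nu$-density of a finite transcript is the product of these densities. Grouping the factors by speaker gives the product form in Step 1, and the privacy inequalities hold $\nu$-almost everywhere. Every sum over $t$ becomes an integral against $\nu$.

**The imported estimation rate is a corollary.** Let $\hat P$ be a private estimate of the label distribution $P=P_z$. Put $\mu=\sum_yP(y)y$ and $\hat\mu=\sum_y\hat P(y)y$, summing over the $2d$ labels in use. A maximizer of $\langle w,\hat\mu\rangle$ on the unit ball has excess loss at most
$$2\|\hat\mu-\mu\|\le2\sqrt2\,\|\hat P-P\|_2.$$
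So for $n\ge K^2\beta$, every fully interactive $\varepsilon$-private protocol has $\mathbb E\|\hat P-P\|_2=\Omega(\sqrt{K\beta/n})$ for some $P$. This is the rate that [5] imports from [1].

## References

1. J. Acharya, C. L. Canonne, Z. Sun and H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. *NeurIPS*, 2023. arXiv:2010.06562.
2. Z. Bar-Yossef, T. S. Jayram, R. Kumar and D. Sivakumar. An information statistics approach to data stream and communication complexity. *J. Comput. Syst. Sci.* 68, 2004.
3. L. P. Barnes, W.-N. Chen and A. Özgür. Fisher information under local differential privacy. arXiv:2005.10783, 2020.
4. S. Bubeck. Convex optimization: algorithms and complexity. *Found. Trends Mach. Learn.* 8, 2015, Section 6.1.
5. L. Chua, B. Ghazi, R. Kumar, P. Manurangsi, Z. Sun and C. Zhang. Convex optimization with local label differential privacy: tight bounds in all privacy regimes. arXiv:2605.10200, 2026.
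6. J. C. Duchi, M. I. Jordan and M. J. Wainwright. Minimax optimal procedures for locally private estimation. *J. Amer. Statist. Assoc.* 113, 2018. arXiv:1604.02390.
7. J. Duchi and R. Rogers. Lower bounds for locally private estimation via communication complexity. *COLT*, 2019. arXiv:1902.00582.
8. B. Ghazi, N. Golowich, R. Kumar, P. Manurangsi and C. Zhang. Deep learning with label differential privacy. *NeurIPS*, 2021.
9. R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 1995.
10. Y. Liu, X. Chang and Q. Hu. Sharp critical rates for locally private distribution estimation. arXiv:2611.01289, 2026.
11. T. Wang, J. Blocki, N. Li and S. Jha. Locally differentially private protocols for frequency estimation. *USENIX Security*, 2017.
12. M. Ye and A. Barg. Optimal schemes for discrete distribution estimation under locally differential privacy. *IEEE Trans. Inf. Theory* 64, 2018. arXiv:1702.00610.
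13. B. Yu. Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*, Springer, 1997.
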